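\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}

\newtheorem*{Theorem}{Theorem}

\begin{document}

\title{Ring singularities of the generalized Tomimatsu--Sato metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We write the Tomimatsu--Sato solution of Einstein's equations with an
arbitrary real deformation parameter $\de$ as a ratio of
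$\tau$-functions of an infinite Toda lattice, and find all its exterior
ergosurfaces and ring singularities. For $\de>0$ and dimensionless spin
$0<q<1$, there is no ring singularity if and only if
$\de\le 1+\frac1\pi\arccos q$.
\end{abstract}

\section{Introduction}

\subsection{}

A.~Melikyan and A.~Pinzul \cite{MP} have recently proved Nakamura's
conjecture \cite{N}, which places the $n$th Tomimatsu--Sato solution
\cite{TS} at the $n$th site of a Toda molecule. These are rational
solutions of the Ernst equation
\begin{equation}\label{ernst}
(\xi\xi^*-1)\big[(a\xi_x)_x+(b\xi_y)_y\big]
=2\xi^*\big(a\xi_x^2+b\xi_y^2\big)\,,\quad a=x^2-1\,,\ \ b=1-y^2\,,
\end{equation}
which governs stationary axisymmetric vacuum metrics. Here $x>1$ and
$|y|\le1$ are prolate spheroidal coordinates and the star is complex
conjugation. On the axis $y=1$ one has
\begin{equation}\label{axis}
\xi=p\,\frac{(x+1)^\de+(x-1)^\de}{(x+1)^\de-(x-1)^\de}-iq\,,
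\qquad p^2+q^2=1\,,
\end{equation}
with $\de=n$. The mass is $\de/p$, the angular momentum is $q$ times the
square of the mass, and $\de=1$ is the Kerr metric.

A solution of \eqref{ernst} which is analytic near the axis is determined
by \eqref{axis}, as one sees by expanding in powers of $1-y$. Nothing in
this requires $\de$ to be an integer. The solutions with real $\de$ are the
generalized Tomimatsu--Sato solutions of Cosgrove \cite{C}, the rotating
versions of the Zipoy--Voorhees metrics. They are transcendental, and are
described in \cite{C} by differential equations, one of which is of
Painlev\'e~VI type.

\subsection{}

The Ernst potential is $\cE=(\xi-1)/(\xi+1)$. The surfaces on which
$\re\cE$ changes sign are the \emph{ergosurfaces}. They do no harm to the
metric as long as $\cE$ stays analytic, see \cite{CGMS}. The poles of $\cE$
are the \emph{ring singularities}. The Kerr metric has none in the region
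$x>1$, while the solution with $\de=2$ has a naked one.

In this paper we determine the ergosurfaces and the rings for all $\de>0$
and $p,q>0$. There are infinitely many ergosurfaces exactly when
$|\sin\pi\de|>p$, and infinitely many rings exactly when $\sin\pi\de<-p$. In
all other cases we give their exact numbers. All rings are equatorial, and
they are absent if and only if
$$
\de\le1+\tfrac1\pi\arcsin p\,.
$$
The full statement is in Section \ref{main}. To the best of our knowledge,
the singular set had not been determined for non-integer $\de$.

On the way we give a formula for the solution which converges in the whole
region $x>1$, and extend Nakamura's conjecture to all real $\de$, see
Section \ref{first}.

\subsection{}

We rewrite Nakamura's determinants so that their size $n$ becomes an
exponent in a contour integral. A step along the Toda lattice is then a
shift of a continuous parameter, and identities proved for integers carry
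over to all $\de$. The ergosurfaces are given by the zeros of a sum over
partitions, which is also the Fredholm determinant of a positive operator.
Its spectrum counts the ergosurfaces, and the square partitions tell us
which of them carry a ring.

\subsection{}

For integer $\de$ the ergosurfaces and rings have been studied since
\cite{TS}. The first half of Nakamura's equations was proved in \cite{FKY},
see also \cite{FK}. We go through the integer case again only because we
need a first order system which implies these equations. The linear problem
used for this is a confluent form of the soliton construction \cite{KN},
treated as a Schlesinger system as in \cite{KoN}.

The Hankel determinant of Section \ref{hankel} is that of Yamazaki and Hori
\cite{YH} and Dale \cite{D}; for its relation to orthogonal polynomials see
\cite{SM}. The reduction to an ordinary differential equation is in
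\cite{C,D}, and non-integer $\de$ was also considered by Hori \cite{H}. The
threshold $|\sin\pi\de|=p$ for the ergosurfaces can be anticipated from
Jimbo's asymptotics for Painlev\'e~VI \cite{J}, and we believe that the
corresponding exponent at $x=1$ was already known to Cosgrove. We do not use
these asymptotics. Continuing a sum over partitions in the size of a
determinant is familiar from the $z$-measures \cite{BO}, and the commuting
operator of Section \ref{slepian} is of the kind used by Slepian \cite{S}.

\subsection{}

We do not discuss the case $q\ge1$, nor the segment $x=1$. The latter is
singular already for $q=0$, $\de\ne1$, so a solution without rings need not
be a black hole.

\section{Determinants and Toda equations}

\subsection{}

Fix $p,q>0$ with $p^2+q^2=1$. Set $x=\coth X$, $y=\tanh Y$, and
$$
\nu=\frac ba\,,\qquad z=\frac b{a+b}=\frac\nu{1+\nu}\,.
$$
Then $\p_X=-a\p_x$, $\p_Y=b\p_y$, and
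$$
d\log\nu=2x\,dX-2y\,dY\,,\qquad x^2z+y^2(1-z)=1\,.
$$
The level curves $\nu=\textup{const}>0$ are arcs of ellipses joining the
points $(1,\pm1)$. They are the trajectories of the vector field
$$
\p=y\,\p_X+x\,\p_Y\,.
$$

Let $L_\pm=a\p_x\mp b\p_y$ and
$W_n(\varphi)=\det(L_+^iL_-^j\varphi)_{i,j=0}^{n-1}$. Jacobi's identity for
minors gives the Toda molecule equation
\begin{equation}\label{mol}
W_n\,L_+L_-W_n-L_+W_n\,L_-W_n=W_{n+1}W_{n-1}\,.
\end{equation}
By induction it follows that
$$
W_n(x\pm1)=N_n\,a^{n(n-1)/2}(x\pm1)^n\,,\qquad N_n=\prod_{k<n}k!^2\,.
$$
Nakamura's polynomials $g_n,f_n$ are defined, in our normalization, by
$$
W_n(\psi+c)=N_n\,p^n\,(g_n+c\,f_n)\,,\qquad \psi=px-iqy\,,
$$
where $c$ is an arbitrary constant. The reflection $y\mapsto-y$ exchanges
$L_+$ with $L_-$ and conjugates $\psi$. Hence $g=g_n$ and $f=f_n$ satisfy
\begin{equation}\label{refl}
g(x,-y)=g^*(x,y)\,,\qquad f(x,-y)=f^*(x,y)\,.
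\end{equation}

\subsection{}

Put
$$
\rho=\frac{x-1}{x+1}\,,\quad \eta=\frac{1-y}{1+y}\,,\quad
\Phi(\ze)=\frac{\ze-1/\rho}{\ze-1}\cdot\frac{1+\rho\eta\ze}{1+\eta\ze}\,,
$$
and consider the Fredholm series
\begin{equation}\label{Z}
Z(\de,\kappa)=\sum_{m\ge0}\frac{\kappa^m}{m!}\oint\!\cdots\!\oint
\det\left(\frac{\rho\eta\ze_k}{1+\rho\eta\ze_k\ze_l}\right)_{k,l=1}^m
\ \prod_{k=1}^m\Phi(\ze_k)^\de\,\frac{d\ze_k}{2\pi i}\,.
\end{equation}
The contour goes counterclockwise around the segment $[1,1/\rho]$ in the
half-plane $\re\ze>0$, and we take the principal power of each of the two
factors of $\Phi$. The integrand is analytic for $x>1$, $|y|\le1$, the value
$\eta=\infty$ included. By Hadamard's inequality the $m$th term is locally
uniformly bounded by $\textup{const}^m\,m^{m/2}/m!$, so $Z$ is real analytic
in this whole region.

For any real $\de$ we define $g=g_\de$ and $f=f_\de$ by
\begin{equation}\label{gf}
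g+(iq\pm p)f=a^{\de(\de-1)/2}\,(x\pm1)^\de\,Z(\pm\de,\mp iq/p)\,.
\end{equation}
We also set
$$
A=gg^*-ff^*\,.
$$
For $y=1$ we have $Z=1$. Therefore $g/f$ has the values \eqref{axis}, and
\begin{equation}\label{onaxis}
A=a^{\de^2}\,,\qquad g_Xf-gf_X=-\frac\de p\,A\qquad\textup{for }y=1\,.
\end{equation}

\subsection{}

Let us check that \eqref{gf} gives Nakamura's polynomials when $\de=n$ is a
positive integer. The flows of $L_\pm$ take $(\rho,\eta)$ to
$(\rho\ze\ze',\eta\ze/\ze')$, with $L_+=2\ze\p_\ze$ and $L_-=2\ze'\p_{\ze'}$.
They take $(\psi+p+iq)/2p$ to
$$
\frac1{1-\rho\ze\ze'}-\kappa\,\frac{\eta\ze}{\ze'+\eta\ze}\,,
\qquad\kappa=-iq/p\,.
$$
Multiply this by a linear combination $v(\ze')$ of
$(\ze'-1)^{-1},\dots,(\ze'-1)^{-n}$ and take the residue at $\ze'=1$. The
result is $S_0v+\kappa S_1v$, where
$$
S_0v=\frac1{\rho\ze}\,v\Big(\frac1{\rho\ze}\Big)\,,\qquad
S_1v=\eta\ze\,v(-\eta\ze)\,.
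$$
Consider these functions modulo $(\ze-1)^n$. Then
$$
W_n(\psi+p+iq)=p^n\,W_n(x+1)\,\det(1+\kappa S_1S_0^{-1})\,.
$$

Let $\Theta(\ze)=(1-\rho\ze)^n/(1-\ze)^n$. The functions $S_0v$ are the
polynomials of degree $<n$ divided by $(1-\rho\ze)^n$. The one which agrees
with a given germ $h$ modulo $(\ze-1)^n$ is the principal part of $\Theta h$
at $1$, divided by $\Theta$. Since $\Theta(1/\rho\ze)=\rho^n/\Theta(\ze)$,
this gives
$$
(S_1S_0^{-1}h)(\ze_1)=\Res_{\ze=1}\
\frac{\rho\eta\ze_1}{1+\rho\eta\ze_1\ze}\,
\rho^{-n}\,\Theta(-\eta\ze_1)\,\Theta(\ze)\,h(\ze)\,.
$$
As $\rho^{-n}\Theta(-\eta\ze)\Theta(\ze)=\Phi(\ze)^n$, the Fredholm expansion
of the determinant is $Z(n,\kappa)$. This proves \eqref{gf} with the upper
sign.

Written with residues, this is an identity of rational functions in
independent variables $x,y,p,q$. Change the signs of $x$ and $p$ in it. This
takes $L_\pm$ to $-L_\mp$, which does not affect $W_n$, and takes
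$\rho,\kappa$ to $1/\rho,-\kappa$. The substitution $\ze\mapsto\rho\ze$ then
restores the kernel in \eqref{Z} and replaces $\Phi$ by $1/\Phi$. This gives
the lower sign.

\subsection{}\label{transfer}

For large $x$ we can take the contour in \eqref{Z} to be $|\ze-1|=\frac12$.
On it $\Phi=1+O(1/x)$, so the Taylor coefficients of $\Phi^\de$ in $1/x$ are
polynomials in $\de$. The determinant in \eqref{Z} is holomorphic inside the
contour. We may therefore replace $\Phi^\de$ by $\Phi^\de-1$, which shows
that the $m$th term is $O(x^{-m})$.

Thus each of $g,f,g^*,f^*$ is $x^{\de^2}$ times a convergent power series in
$1/x$ whose coefficients are polynomials in $\de$. Consider an identity which
is a homogeneous polynomial in these functions and their derivatives, with
coefficients polynomial in $x,y,\de$. \emph{If it holds for all large
integers $\de$, then it holds for all real $\de$.} Indeed, it holds for
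large $x$ coefficient by coefficient, and then for all $x>1$ by
analyticity.

The same argument extends \eqref{refl} and \eqref{mol}. The latter becomes
\begin{equation}\label{toda}
\tau_\de\,L_+L_-\tau_\de-L_+\tau_\de\,L_-\tau_\de
=\de^2\,\tau_{\de+1}\tau_{\de-1}\,,\qquad\tau_\de=g_\de+c\,f_\de\,.
\end{equation}

\subsection{}\label{system}

We use the abbreviations
$$
\varphi+\chi\bj=\begin{pmatrix}\varphi&\chi\\ \chi^*&\varphi^*\end{pmatrix},
\qquad M=g+f\bj\,,
$$
so that $\det M=A$. Define functions $\al,\be,w,H$ by
\begin{gather*}
A\al=g_Xf-gf_X\,,\qquad iA\be=g_Yf-gf_Y\,,\\
Aw=-\im(g^*\p g-f^*\p f)\,,\qquad H=\be^2-zw^2\,.
\end{gather*}
We claim that they are real, depend only on $\nu$, and satisfy
\begin{gather}
\dot\al=(1-z)\be w\,,\qquad\dot\be=z\,\al w\,,\qquad\dot w=\al\be\,,
\label{top}\\
\al^2+\be^2-w^2=\de^2\,,\label{quad}
\end{gather}
where the dot is $\nu\,d/d\nu$. We also claim that
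\begin{equation}\label{UV}
\begin{aligned}
M_XM^{-1}&=-x(\de^2-H)-iy(1-z)w-\al\bj\,,\\
M_YM^{-1}&=-yH-ixzw-i\be\bj\,.
\end{aligned}
\end{equation}
Note that $\dot z=z(1-z)$, so \eqref{top} implies
\begin{equation}\label{Hdot}
\dot H=-z(1-z)\,w^2\,.
\end{equation}

Write \eqref{top} as $d\al=(1-z)\be w\,d\log\nu$ and so on, and clear
denominators. All the claims then become identities of the kind considered
in Section \ref{transfer}. It is enough to prove them for a positive integer
$\de=n$, at points where $A\ne0$ and $|y|<1$. This occupies the next two
subsections.

\subsection{}

Set $s=Y+X$, $t=Y-X$, $u=\sinh s$, $v=\sinh t$, and $\epsilon=p+iq$. Then
$$
\frac{\cosh s}{u-v}=\frac{x+y}2\,,\quad
\frac{\cosh t}{u-v}=\frac{x-y}2\,,\quad
\tanh s=xz+y(1-z)\,,
$$
and so
$$
\psi=\psi(s,t)=\frac{\epsilon^*\cosh s+\epsilon\cosh t}{u-v}\,.
$$
We have $L_+=-2\p_s$ and $L_-=2\p_t$. Dropping a common real constant, we may
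assume that $g=w_n(\psi)$, where
$w_n(\varphi)=\det(\p_s^i\p_t^j\varphi)_{i,j=0}^{n-1}$, and that $f=C_0$,
where $C_0,\dots,C_{n-1}$ are the cofactors of the top row of this
determinant.

As in \cite{FKY}, Jacobi's identity for Wronskians gives
$g_sf-gf_s=w_n(\psi_s)\,w_{n-1}(\psi_t)$, and the same with $s$ and $t$
exchanged. Since $\psi_s^*=-\psi_t$, we get
$(g_sf-gf_s)^*=-(g_tf-gf_t)$. This means that $\al$ and $\be$ are real. By
\eqref{refl}, they are then even in $y$.

Introduce a spectral variable $r$, put $k=\sinh r$, and define
\begin{gather*}
P=g-\epsilon\sum_jC_j\,\p_t^j\frac{\cosh t}{k-v}\,,\qquad
Q=\sum_jC_j\,\p_t^j\frac1{k-v}\,,\\
T=P+Q\cosh r\,\bj\,.
\end{gather*}
Then $T\to M$ as $r\to+\infty$. The function
$$
\Psi=P-\epsilon^*Q\cosh r=g-\sum_jC_j\,\p_t^j\psi(r,t)
$$
is, up to sign, the determinant with rows
$V(s),V'(s),\dots,V^{(n-1)}(s),V(r)$, where
$V=(1,\psi,\dots,\p_t^{n-1}\psi)$. Hence it vanishes to order $n$ at $r=s$,
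and
\begin{equation}\label{wr}
\p_r^n\,\p_s\Psi\big|_{r=s}=0\,.
\end{equation}
The function
$P+\epsilon Q\cosh r=g+\epsilon\sum C_j\p_t^j\tanh\frac{r+t}2$ is regular at
$r=t$. It follows that
$$
T\begin{pmatrix}1&1\\-\epsilon^*&\epsilon\end{pmatrix}
=\widehat T\,\diag\left(\Big(\frac{r-s}{r-t}\Big)^n,\,1\right),
$$
with $\widehat T$ holomorphic near $r=s$ and $r=t$. The determinant
$\det T=PP^*-(1+k^2)QQ^*$ is rational in $k$, has no pole other than $v$, and
tends to $A$. It must equal $A(k-u)^n/(k-v)^n$, so $\widehat T$ is invertible
at both points.

Consequently, the polar part of $dT\,T^{-1}$ at $r=s$ is
$n\Pi\,d\log(r-s)$, where $\Pi$ is a projector of rank one, and similarly at
$r=t$. In $T_sT^{-1}$ and $T_tT^{-1}$ the diagonal entries are rational in
$k$, and the other two are $\cosh r$ times rational functions. In
$T_rT^{-1}$ it is the other way around, and this matrix tends to $0$ as
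$r\to+\infty$. The only possible poles are $k=u,v$. We conclude that
\begin{align*}
T_rT^{-1}&=\frac{m\cosh r+c\cosh s\,\bj}{2(k-u)}
-\frac{m\cosh r+c'\cosh t\,\bj}{2(k-v)}\,,\\
T_sT^{-1}&=h-\frac{m\cosh s+c\cosh r\,\bj}{2(k-u)}\,,\\
T_tT^{-1}&=h'+\frac{m\cosh t+c'\cosh r\,\bj}{2(k-v)}\,,
\end{align*}
for some $m,c,c',h,h'$ independent of $r$. Letting $r\to+\infty$, we find
$$
M_sM^{-1}=h-\tfrac12c\,\bj\,,\qquad c=\al+i\be\,,\qquad c'=c^*\,.
$$
The trace and the determinant of $2n\Pi=m+c\bj$ give $m=n+iw$ with a real
$w$ satisfying \eqref{quad}. That this is the $w$ of Section \ref{system}
will follow from \eqref{UV}.

\subsection{}

The constant terms of $T_sT^{-1}$ and $T_rT^{-1}$ at $r=s$ are
\begin{align*}
B_1&=h+\tfrac14(m-c\bj)\tanh s\,,\\
B_2&=\tfrac14(m-c\bj)\tanh s-\tfrac14\big((x+y)m+(x-y)c^*\bj\big)\,.
\end{align*}
Expand the column $(\Psi,-\epsilon^*\Psi^*)$ as
$(r-s)^n(v_0+(r-s)v_1+\dots)$. The vector $v_0$ spans the image of $\Pi$, and
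both its entries are nonzero. Take the coefficient of $(r-s)^n$ in the
derivatives of this column in $r$ and $s$. By \eqref{wr}, we get
$$
(n+1)v_1=n\Pi v_1+B_2v_0\,,\qquad0=-n\Pi v_1+B_1v_0\,.
$$
Hence $B_1v_0=n\tr(\Pi B_2)\,v_0$. Since $(m-c\bj)v_0=2(m-n)v_0$, this reads
$$
h+\tfrac i2w\tanh s=-\tfrac12w^2\tanh s
-\tfrac14\re\big((x+y)m^2+(x-y)c^2\big)\,.
$$
By \eqref{quad}, this is the same as
\begin{equation}\label{h}
2h=-x(n^2-H)-yH-iw\big(xz+y(1-z)\big)\,.
\end{equation}
In particular, $w$ is a rational function of $x,y$.

Next, the compatibility of the three linear equations gives the Schlesinger
equations
\begin{align*}
\p_s(m+c^*\bj)&=\big[\,h+\tfrac14((x+y)m+(x-y)c\bj),\ m+c^*\bj\,\big]\,,\\
\p_t(m+c\bj)&=\big[\,h'+\tfrac14((x-y)m+(x+y)c^*\bj),\ m+c\bj\,\big]\,.
\end{align*}
Their diagonal parts are $w_s=(x-y)\al\be$ and $w_t=-(x+y)\al\be$, that is,
$dw=\al\be\,d\log\nu$. So $w(x,y)-w(x,-y)$ is a constant, and being odd it is
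zero. The off-diagonal part of the first equation, together with \eqref{h},
gives
\begin{equation}\label{abs}
\al_s=(x-y)(1-z)\be w\,,\qquad\be_s=(x-y)\,z\,\al w\,.
\end{equation}

Now $2\p_s=\p_X+\p_Y$, and $\al,\be,w$ are even in $y$. By \eqref{refl}, the
reflection $y\mapsto-y$ conjugates the entries of $M_XM^{-1}$, and it
conjugates those of $M_YM^{-1}$ and changes their sign. Separating the even
and odd parts of \eqref{abs} and \eqref{h}, we get \eqref{top} and
\eqref{UV}. The claims of Section \ref{system} are thus proved for all real
$\de$.

\subsection{}\label{first}

Let $D$ denote Hirota's bilinear derivative. Nakamura's operator is
$$
F=aD_x^2+2x\p_x-bD_y^2+2y\p_y-2\de^2
=a^{-1}D_X^2-b^{-1}D_Y^2-2\de^2\,.
$$
If $M_XM^{-1}=h+i\theta+c\bj$ with $h,\theta$ real, then
$$
D_X^2\,M^\dagger\cdot M=
M^\dagger\big[\,2h_X-4\theta^2+(2c_X+4i\theta c)\bj\,\big]M\,,
$$
where $M^\dagger$ is the Hermitian conjugate. The same holds for $Y$. Put
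$$
\om=y\al+ix\be\,.
$$
By \eqref{top}--\eqref{Hdot}, the expressions in square brackets for $X$ and
$Y$ are
$$
2a(\de^2-H)+4(1-z)(iw\om\bj-w^2)\,,\qquad-2bH+4z(iw\om\bj-w^2)\,.
$$
Since $(1-z)/a=z/b$, we get $F(M^\dagger\cdot M)=0$. Similarly, for
$\xi=g/f$ we have $\xi_X=A\al/f^2$ and $\xi_Y=iA\be/f^2$, whence
$$
\frac1a\left(\xi_{XX}-\frac{2\xi^*\xi_X^2}{\xi\xi^*-1}\right)
=\frac{2Aw(x\be+iy\al)}{(a+b)f^2}
=-\frac1b\left(\xi_{YY}-\frac{2\xi^*\xi_Y^2}{\xi\xi^*-1}\right).
$$
This is \eqref{ernst}. We have proved the first of our results.

\begin{Theorem}
For every real $\de$, the functions $g,f$ defined by \eqref{gf} are real
analytic for $x>1$, $|y|\le1$. They satisfy the Toda lattice equation
\eqref{toda} and Nakamura's equations
\begin{alignat*}{2}
D_x(g\cdot f-g^*\cdot f^*)&=0\,,\qquad&D_y(g\cdot f+g^*\cdot f^*)&=0\,,\\
F(g^*\cdot f)&=0\,,\qquad&F(g^*\cdot g+f^*\cdot f)&=0\,.
\end{alignat*}
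For $\de\ne0$, the ratio $\xi=g/f$ is the solution of the Ernst equation with
the axis values \eqref{axis}.
\end{Theorem}

In particular, the Ernst potential is a ratio of two $\tau$-functions:
$$
\cE=\frac{g-f}{g+f}\,,\qquad\re\cE=\frac A{|g+f|^2}\,.
$$

\section{Ergosurfaces and rings}

\subsection{}

From now on $\de>0$ and $\ga=q^2/p^2$. Consider the function
$$
C(u)=\de\cdot{}_2F_1(1-\de,1+\de;1;-u)=\sum_{i\ge0}c_iu^i\,,\qquad
c_i=\de\prod_{l=1}^i\frac{\de^2-l^2}{l^2}\,,
$$
which is holomorphic off $(-\infty,-1]$, and the kernel
$$
K_\de(u,v)=\int_0^1C(tu)\,C(tv)\,dt=\sum_{i,j}\frac{c_ic_j}{i+j+1}\,u^iv^j\,.
$$
On $L^2(0,\nu)$ the operator $K_\de$ is the square of the symmetric operator
with kernel $\nu^{-1/2}C(uv/\nu)$. Hence it is nonnegative and of trace
class. Set
$$
\Ga(\nu)=\det(1-\ga K_\de)_{L^2(0,\nu)}\,.
$$
This function is entire in $\ga$ and holomorphic in $\nu$ off
$(-\infty,-1]$.

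By the Cauchy--Binet formula, the coefficient of $(-\ga)^d$ in $\Ga$ is the
sum, over pairs of $d$-element sets $I,J$ of nonnegative integers, of
$$
\det\Big(\frac{c_ic_j}{i+j+1}\Big)_{I,J}\,
\det\Big(\frac{\nu^{i+j+1}}{i+j+1}\Big)_{I,J}\,.
$$
Reading $(I|J)$ as the Frobenius coordinates of a partition $\lambda$, we get
the Taylor expansion
\begin{equation}\label{part}
\Ga=\sum_\lambda(-\ga)^{d(\lambda)}\,\nu^{|\lambda|}
\prod_{\square\in\lambda}\frac{\de^2-c(\square)^2}{h(\square)^2}\,.
\end{equation}
Here $d(\lambda)$ is the length of the diagonal of $\lambda$, and
$c(\square)$ and $h(\square)$ are the content and the hook length of a box.

Write $P_\de(u)={}_2F_1(-\de,\de+1;1;-u)$ for the Legendre function of the
argument $1+2u$. For $\de=n$, the classical formula for the inverse of the
Hilbert matrix says that $K_n$ is the reproducing kernel of the polynomials
of degree $<n$ in $L^2(-1,0)$. Therefore
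\begin{gather}
K_{\de+1}(u,v)-K_\de(u,v)=(2\de+1)\,P_\de(u)P_\de(v)\,,\label{step}\\
K_\de(u,v)=\frac\de2\,
\frac{P_\de(u)P_{\de-1}(v)-P_{\de-1}(u)P_\de(v)}{u-v}\label{CD}
\end{gather}
for positive integers $\de$. These identities hold for all complex $\de$,
because all Taylor coefficients in $u,v$ are polynomials in $\de$.

\subsection{}\label{hankel}

We now show that
\begin{equation}\label{AG}
A=a^{\de^2}\,\Ga(\nu)\,,\qquad H=\dot\Ga/\Ga\,.
\end{equation}
The two statements are equivalent, by \eqref{onaxis} and the traces of
\eqref{UV}. In view of \eqref{part}, the argument of Section \ref{transfer}
applies to the first one. So we may assume that $\de=n$ and prove the second.

On polynomials of degree $<n$ consider the bilinear form
$$
\int_{e_1}^{e_2}\varphi\chi\,du-\ga\int_{e_2}^{e_3}\varphi\chi\,du\,,
\qquad\nu=\frac{e_3-e_2}{e_2-e_1}\,,
$$
with $\nu$ small. Let $\Delta$ be its Gram determinant, $R$ its reproducing
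kernel, and $R_{kl}=R(e_k,e_l)$. An affine change of variable shows that
$\Delta=\textup{const}\cdot(e_2-e_1)^{n^2}\Ga(\nu)$, and that
$$
\tilde\al=\frac1p(e_2-e_1)R_{12}\,,\quad
\tilde\be=\frac q{p^2}(e_3-e_2)R_{23}\,,\quad
\tilde w=\frac qp(e_3-e_1)R_{13}
$$
depend only on $\nu$. The derivative of the form in $e_k$ is
$\ga_k\,\varphi(e_k)\chi(e_k)$, where
$(\ga_1,\ga_2,\ga_3)=(-1,p^{-2},-\ga)$. Hence, for distinct $k,l,m$,
$$
\frac{\p R_{kl}}{\p e_m}=-\ga_mR_{km}R_{ml}\,,\qquad
\frac{\p^2\log\Delta}{\p e_1\,\p e_3}=-\ga R_{13}^2\,.
$$
At $(e_1,e_2,e_3)=(-1,0,\nu)$ the derivatives of $\nu$ are $\nu$, $-1-\nu$,
and $1$. The first set of equations thus says that
$\tilde\al,\tilde\be,\tilde w$ satisfy \eqref{top}. The last equation says
that $\dot\Ga/\Ga$ satisfies \eqref{Hdot} with $\tilde w$ in place of $w$.

At $\nu=0$ we have $R_{12}=R_{13}=\sum_{j<n}(-1)^j(2j+1)=\pm n$. The
functions $\al,\be,w$ are analytic at $\nu=0$, as one sees near the axis, and
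\eqref{onaxis} and \eqref{quad} give
\begin{equation}\label{init}
\al(0)=-\de/p\,,\qquad\be(0)=0\,,\qquad w(0)=\pm\de q/p\,.
\end{equation}
A power series solution of \eqref{top} with $\be(0)=0$ is determined
recursively by $\al(0)$ and $w(0)$. The system is preserved when two of the
unknowns change sign. Therefore $\tilde w^2=w^2$. So $H$ and $\dot\Ga/\Ga$
have the same derivative, and both vanish at $0$. This proves \eqref{AG}.

\subsection{}\label{local}

Let $\nu_0>0$ be a zero of $\Ga$ of multiplicity $m$, and let
$t=\log(\nu/\nu_0)$. Then $H\sim m/t$, and \eqref{Hdot} and \eqref{quad} give
\begin{equation}\label{poles}
z(1-z)w^2\sim m/t^2\,,\qquad\be^2\sim zw^2\,,\qquad\al^2\sim(1-z)w^2\,.
\end{equation}
The equation $\dot w^2=\al^2\be^2$ now forces $m=1$. So all positive zeros of
$\Ga$ are simple, and each of $\al,\be,w$ has a simple pole at each of them.

Let $\cD(u,v;\nu)$ be the first Fredholm minor of $1-\ga K_\de$.
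Differentiating the Fredholm series, we see that
$\Ga'(\nu)=-\ga\,\cD(\nu,\nu;\nu)$, and that the derivative of $\cD$ in its
last argument vanishes when $u=\nu$. As $\Ga'(\nu_0)\ne0$, the minor is not
identically zero at $\nu_0$. Thus $1/\ga$ is a simple eigenvalue and
$\cD(u,v;\nu_0)$ is a multiple of $\chi(u)\chi(v)$, where $\chi$ is the
eigenfunction, which is analytic on $[0,\nu_0]$. It follows that
$\chi(\nu_0)\ne0$ and
\begin{equation}\label{H0}
H=\frac1t+H_0+O(t)\,,\qquad
H_0=\frac12+\frac{\nu_0\Ga''(\nu_0)}{2\Ga'(\nu_0)}
=\frac12+\frac{\nu_0\,\chi'(\nu_0)}{\chi(\nu_0)}\,.
\end{equation}

\subsection{}

Let $\mu_1(\nu)\ge\mu_2(\nu)\ge\dots$ be the eigenvalues of $K_\de$ on
$L^2(0,\nu)$. They are continuous, vanish at $\nu=0$, and do not decrease, by
the minimax principle. The zeros of $\Ga$ are isolated, so each $\mu_j$ takes
the value $1/\ga$ at most once. By Section \ref{local}, no two of them take
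it at the same point. Hence the positive zeros $\nu_1<\nu_2<\dots$ of $\Ga$
are given by $\mu_j(\nu_j)=1/\ga$, and their number is
$$
N=\#\{j:\ \sup\nolimits_\nu\mu_j(\nu)>1/\ga\}\,.
$$

To find $N$ we use the Mehler--Fock transform
$$
\hat\varphi(\sigma)=\int_0^\infty\varphi(u)\,P_{-1/2+i\sigma}(u)\,du\,.
$$
It maps $L^2(0,\infty)$ unitarily onto the $L^2$ space of the measure
$2\sigma\tanh\pi\sigma\,d\sigma$ on $(0,\infty)$, see for example \cite{Ko}.
We claim that for $|\de_0|\le\frac12$
\begin{equation}\label{MF}
K_{\de_0}(u,v)=\int_0^\infty\phi(\sigma)\,
P_{-1/2+i\sigma}(u)\,P_{-1/2+i\sigma}(v)\,2\sigma\tanh\pi\sigma\,d\sigma\,,
\end{equation}
where
$$
\phi(\sigma)=\frac{\sin^2\pi\de_0}{\cosh^2\pi\sigma-\sin^2\pi\de_0}\,.
$$

Suppose that $0<|\de_0|<\frac12$ and $u\ne v$. The function $K_\ze(u,v)$ is
entire and even in $\ze$ and vanishes at $\ze=0$. Laplace's integral shows
that $P_\ze(u)$ is bounded in vertical strips, so $K_\ze=O(|\ze|)$ there by
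\eqref{CD}. Integrate
$$
K_\ze(u,v)\,\cot\pi\ze\ \frac{\sin^2\pi\de_0}{\sin^2\pi\ze-\sin^2\pi\de_0}
$$
over the boundary of the strip $|\re\ze|\le\frac12$. The poles are
$\pm\de_0$, each with residue $K_{\de_0}/2\pi$. By \eqref{step}, the two
sides of the strip combine to $2i$ times the integral in \eqref{MF}. This
proves \eqref{MF}, the remaining cases following by dominated convergence.

\subsection{}\label{count}

Write $\de=n+\de_0$, where $n\ge0$ is an integer and
$-\frac12<\de_0\le\frac12$. Then
$$
K_\de=K_{\de_0}+\sum_{j=0}^{n-1}(2\de_0+2j+1)\,P_{\de_0+j}\otimes P_{\de_0+j}\,,
$$
and all terms are nonnegative. The supremum of $\phi$ is $\tan^2\pi\de$. It
exceeds $1/\ga$ if and only if $|\sin\pi\de|>p$.

Suppose that $|\sin\pi\de|>p$. By \eqref{MF}, the quadratic form of $K_\de$
dominates the bounded form with multiplier $\min(\phi,2/\ga)$. The latter
exceeds $\|\varphi\|^2/\ga$ on subspaces of any finite dimension. By density,
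these can be chosen to consist of functions with compact support. Hence
$N=\infty$.

Suppose that $|\sin\pi\de|\le p$. Then $K_{\de_0}\le1/\ga$, so
$\mu_{n+1}\le1/\ga$. On the other hand, for $\ze>-\frac12$ the function
$P_\ze(u)$ is asymptotic to a nonzero multiple of $u^\ze$ as $u\to\infty$. So
no nontrivial combination of the $P_{\de_0+j}$ is square integrable. Their
Gram matrix on $(0,\nu)$ increases with $\nu$, and by compactness of the unit
sphere its least eigenvalue tends to infinity. Hence $\mu_n\to\infty$ if
$n\ge1$, and $N=n$.

\subsection{}\label{slepian}

Before turning to the rings, we need the inequality
\begin{equation}\label{ineq}
H_0>\tfrac12-z
\end{equation}
at every positive zero $\nu$ of $\Ga$. Consider the operator
$$
\cL=-\frac d{du}\,u(1+u)(\nu-u)\,\frac d{du}+(\de^2-1)(\nu-u)\,,
$$
which is symmetric on smooth functions on $[0,\nu]$. Up to a multiple of
$u^i$, it takes $u^i$ to $-\nu i^2u^{i-1}+((i+1)^2-\de^2)u^{i+1}$. Since
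$(i+1)^2c_{i+1}=(\de^2-(i+1)^2)c_i$, the function $\cL_u\,C(uv/\nu)$ is
symmetric in $u$ and $v$. Thus $\cL$ commutes with $K_\de$.

As the eigenvalue $1/\ga$ is simple, $\cL\chi=\Lambda\chi$ for some
$\Lambda$. Integrating this against $\chi$ gives $\Lambda>-\nu$. Evaluating
it at $u=\nu$ gives $\nu(1+\nu)\chi'(\nu)=\Lambda\chi(\nu)$. Now \eqref{ineq}
follows from \eqref{H0}.

\subsection{}\label{equator}

If $g+f$ vanishes at a point, then so does $A$, and the point lies on one of
the arcs $\Sigma_j=\{\nu=\nu_j\}$. We will show that it lies on the equator
$y=0$.

Put $E=a^{-\de^2/2}(g+f)$. Off the arcs $\Sigma_j$, the equations \eqref{UV}
give $\p E=-iwE-\om E^*$. Differentiate once more, recalling that
$\al,\be,w$ are constant along $\p$. Near $\Sigma_j$ we get
$$
\p^2E=\ell\,\p E+\big(|\om|^2-w^2+iw\ell\big)E\,,\qquad
\ell=\frac{\p\om}\om=\frac{xb\al-iya\be}{y\al+ix\be}\,.
$$
Completing the square, we obtain
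\begin{equation}\label{conv}
\tfrac12\,\p^2|E|^2\ge
\Big(|\om|^2-w^2-w\im\ell-\tfrac14|\ell|^2\Big)|E|^2\,.
\end{equation}
Here
$$
|\om|^2-w^2=y^2\de^2+(a+b)H\,,\qquad
-w\im\ell=(a+b)\,\frac{\dot w}w\,\frac{w^2}{|\om|^2}\,.
$$
Let the point approach $\Sigma_j$, so that $t=\log(\nu/\nu_j)\to0$. From
\eqref{Hdot}, \eqref{poles} and \eqref{H0} we find
\begin{gather*}
\frac{\dot w}w=-\frac1t+z-\frac12+O(t)\,,\qquad|\ell|^2=ab+O(t)\,,\\
\frac{w^2}{|\om|^2}=1-(a+b)z(1-z)\,t+O(t^2)\,.
\end{gather*}
The poles in \eqref{conv} cancel, and on $\Sigma_j$ we are left with
$$
\tfrac12\,\p^2|E|^2\ge
\Big(y^2\de^2+(a+b)\big(H_0+z-\tfrac12\big)+\tfrac34ab\Big)|E|^2\ge0\,,
$$
where the last step is \eqref{ineq}.

So $|E|^2$ is a convex function on $\Sigma_j$, parametrized by the flow of
$\p$ starting from the equator. It is even by \eqref{refl}. If it vanished
off the equator, it would vanish on an interval. On that interval we would
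have $g=-f$ and hence $f\p g-g\p f=0$. But the imaginary part of
$f\p g-g\p f$ is $xA\be$, which does not vanish on $\Sigma_j$ by Section
\ref{local}.

\subsection{}

On the equator $g$ and $f$ are real. At the equatorial point of $\Sigma_j$
the function $A=g^2-f^2$ has a simple zero. Thus $f\ne0$ there, and $\xi$
takes a value $\xi_j=\pm1$. The point is a pole of $\cE$ exactly when
$\xi_j=-1$. At this point
$$
A_X=2\,\xi_j\,A\al\,,
$$
and $A_X$ has the sign of $\Ga'(\nu_j)$, which is $(-1)^j$. It remains to
follow the sign of the analytic function $\Ga\al$.

By \eqref{top}, the derivatives of $\al^2,\be^2,w^2$ are positive multiples
of $\al\be w$, and
$$
(\al\be w)^{\textstyle\cdot}=(1-z)\be^2w^2+z\,\al^2w^2+\al^2\be^2\ge0\,.
$$
In view of \eqref{init}, the product $\al\be w$ is positive on $(0,\nu_1)$.
So $\al<0$ there, and $\xi_1=1$.

On $(\nu_j,\nu_{j+1})$ the product increases from $-\infty$ to $+\infty$ and
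has a unique zero $\nu_*$. The functions $|\al|,|\be|,|w|$ decrease before
$\nu_*$ and increase after it. Only one of $\al,\be,w$ vanishes at $\nu_*$,
since otherwise the solution of \eqref{top} would be constant, and its zero
is simple. We conclude that $\xi_{j+1}=\xi_j$ if $\al(\nu_*)=0$, and
$\xi_{j+1}=-\xi_j$ otherwise.

\subsection{}\label{main}

Keep $\de$ and $j$ fixed and let $\ga$ grow. The eigenvalues $\mu_i(\nu)$ do
not depend on $\ga$, so the zeros $\nu_j$ and $\nu_{j+1}$ persist. They move
continuously, and so $\xi_j$ and $\xi_{j+1}$ do not change. We may therefore
take
$$
\ga=\ep^{-2j}\,,\qquad\ep\to0\,.
$$
If $\de$ is an integer, then $j+1\le N=\de$. So in all cases the squares of
sides $j$ and $j+1$ have nonzero coefficients in \eqref{part}. In particular,
$\mu_{j+1}(\nu)>0$ for all $\nu>0$, and hence $\nu_{j+1}\to0$.

Substitute $\ep^{-2j}\ga'$ and $\ep\nu'$ for $\ga$ and $\nu$ in \eqref{part},
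and multiply by $\ep^{j^2}$. The term of $\lambda$ then contains $\ep$ to the
power
$$
\big(|\lambda|-d(\lambda)^2\big)+\big(d(\lambda)-j\big)^2\,,
$$
which is positive unless $\lambda$ is the square of side $j$. The Taylor
series of $\Ga$ converges absolutely for $|\nu|<1$ and all $\ga$. So
$\ep^{j^2}\Ga$ is holomorphic for $|\ep|<\frac14$ and $|\ga'|,|\nu'|<2$, and
at $\ep=0$ it is a nonzero multiple of $(\ga')^j(\nu')^{j^2}$.

This has two consequences for small $\ep$. First, by Rouch\'e's theorem in
the variable $\ga'$, exactly $j$ eigenvalues $\mu_i(\ep)$ exceed $1/\ga$ and
none equals it. That is, $\nu_j<\ep<\nu_{j+1}$. Second,
$$
H(\ep)=j^2+O(\ep)\,,\qquad\dot H(\ep)=O(\ep)\,.
$$
By \eqref{Hdot} and \eqref{quad}, the values $w(\ep)$ and $\al(\ep)$ stay
bounded, and $\be(\ep)^2\to j^2$. By monotonicity, $\al$ and $w$ are bounded
between $\ep$ and $\nu_*$, and so is $d\be/d\nu=\al w/(1+\nu)$. Both points
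tend to $0$, so $\be(\nu_*)^2\to j^2$ and
$$
\al(\nu_*)^2-w(\nu_*)^2\to\de^2-j^2\,.
$$
The function which vanishes at $\nu_*$ is therefore $w$ if $j<\de$, and $\al$
if $j>\de$. This gives
$$
\xi_j=(-1)^{\min(j,\lceil\de\rceil)-1}\,.
$$
Together with Sections \ref{count} and \ref{equator}, this proves our main
result.

\begin{Theorem}
Let $\de>0$, $p,q>0$, and $p^2+q^2=1$. In the region $x>1$, $|y|\le1$, the
ergosurfaces of the generalized Tomimatsu--Sato solution are the surfaces
$$
1-y^2=\nu_j\,(x^2-1)\,,
$$
where $\nu_1<\nu_2<\dots$ are the positive zeros of $\Ga$. There are
infinitely many of them if $|\sin\pi\de|>p$. Otherwise their number is the
integer nearest to $\de$.

The Ernst potential is real analytic in this region except for poles on the
rings
$$
y=0\,,\quad x=\sqrt{1+1/\nu_j}\,,\qquad
\textup{$\min(j,\lceil\de\rceil)$ even}\,.
$$
There are infinitely many rings if $\sin\pi\de<-p$. Otherwise their number is
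$\lfloor(2\de+1)/4\rfloor$.
\end{Theorem}

\subsection{}

In particular, there is no ring precisely when $\de<\frac32$ and
$\sin\pi\de\ge-p$, that is, when
$$
\de\le1+\tfrac1\pi\arcsin p=1+\tfrac1\pi\arccos q\,.
$$
For $\de=1$ and $\de=2$ the sum \eqref{part} equals
$$
1-\ga\nu\,,\qquad1-\ga(4\nu+6\nu^2+4\nu^3)+\ga^2\nu^4\,,
$$
and we recover the ergosurface of the Kerr metric, and the two ergosurfaces
and the ring of \cite{TS}. For $\de=\frac12$ an arbitrarily slow rotation
produces infinitely many ergosurfaces and no ring. For $\de=\frac32$ it
produces infinitely many rings, which accumulate at $x=1$.

\end{document}
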